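\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Overlapping Vertical Categories]{Implementing India's Affirmative Action Policies with Overlapping Vertical Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"onmez and Yenmez show that the mandates of \emph{Saurav Yadav} (2020) and strategy-proofness single out one mechanism for India's reservation system, provided that nobody belongs to two vertically protected categories. We remove this proviso. We keep their axioms unchanged and add symmetry and consistency, both of which hold automatically when categories are disjoint. With arbitrary overlaps, these axioms characterize a family of deferred acceptance mechanisms indexed by a single parameter $K\in\{0,1,\ldots,\infty\}$. Exactly one member of the family never leaves a reserved position needlessly idle. The characterization fails if either added axiom is dropped.
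\end{abstract}

\maketitle

\section{Introduction}

In \emph{Janhit Abhiyan v.\ Union of India} (2022), the Supreme Court of India upheld a reservation for the Economically Weaker Sections (EWS). By three votes to two, it also upheld the exclusion from this category of the Scheduled Castes (SC), the Scheduled Tribes, and the Other Backward Classes. The groups protected by \emph{vertical reservations} (VR) are disjoint today only because of that exclusion \cite{SU}.

The existing theory relies on this disjointness. S\"onmez and Yenmez \cite{SY} study heterogeneous positions subject to both VR and \emph{horizontal reservations} (HR), which are minimum guarantees for groups such as women. They express the mandates of \emph{Saurav Yadav} (2020) as five axioms, and prove that their 2SMH-DA mechanism is the only strategy-proof mechanism that satisfies them. Once a candidate can belong to two VR-protected categories, this conclusion is false. The category in which she is counted determines who else is admitted, and the five axioms do not settle that choice.

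One can restore uniqueness by ordering the categories, or by prescribing an objective to be maximized across them. Either step makes the disputed choice by assumption. We ask instead what follows from procedural requirements that 2SMH-DA already meets.

\subsection{Two Requirements Implicit in the Existing System}

The first requirement is \emph{symmetry}: admission to reserved positions does not depend on the names of candidates, categories, or traits. The second is \emph{consistency}: if disappointed candidates contest some reserved positions at an institution, then rerunning the procedure on those positions, among the challengers and the incumbents, confirms the incumbents. Neither requirement says how the interests of different categories should be weighed. With disjoint categories, both follow from the five axioms.

\subsection{A Resolution via Maximum-Weight Choice Rules}

With overlapping categories, these requirements leave exactly one decision to the policymaker. Sometimes an idle reserved position can be used only by moving admitted candidates between their categories, at the cost of some honored HR protections. Let $K\in\{0,1,\ldots,\infty\}$ be the largest cost the policymaker accepts for filling one more position.

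Theorem \ref{t:stable}, our main step, shows that every symmetric and consistent mechanism satisfying the five axioms has such a number $K$, the same in all markets. Each institution must then fill its reserved positions by a maximum-weight matching in which a filled position is worth $K$, an honored HR protection is worth one, and merit breaks ties. Thus an additive objective is a consequence of the axioms.

Theorems \ref{t:dom} and \ref{t:char} show that either Pareto dominance or strategy-proofness then selects deferred acceptance with these choice rules. Ruling out avoidable vacancies forces $K=\infty$ and gives a unique mechanism (Corollary \ref{c:unique}). When categories are disjoint, every member of the family is 2SMH-DA.

\subsection{Organization of the Paper}

Section \ref{s:model} contains the model and the axioms. Section \ref{s:stable} derives stability from the axioms. Section \ref{s:mech} characterizes the mechanisms and discusses related work, and Section \ref{s:concl} concludes. Proofs are in the Appendix.

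\section{Model}\label{s:model}

We use the model of \cite{SY}, except that category memberships are unrestricted. A \emph{market} has finite sets $\mathcal I$ of individuals and $\mathcal J$ of jobs. Individual $i$ has a strict preference $\succ_i$ over $\mathcal J\cup\{\emptyset\}$. Each job $j$ gives the individuals distinct merit scores $\sigma_j(i)$, normalized to lie in $(0,1)$. We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$.

\subsection{VR and HR Policies}

A market also has finite sets $\mathcal R$ of reserved categories and $\mathcal T$ of traits. Each individual belongs to an arbitrary subset of $\mathcal R$ and has an arbitrary subset of $\mathcal T$. Everyone belongs to the open category $o$.

Job $j$ has finite sets $P_j^o$ of open positions and $P_j^r$ of reserved positions. Each reserved position has one category in $\mathcal R$. An individual is \emph{eligible} for a position if she belongs to its category. Each position is HR-protected for at most one trait. For an eligible pair, let $w(i,p)=1$ if $p$ is protected for a trait of $i$, and let $w(i,p)=0$ otherwise. We call $w(i,p)$ the \emph{weight} of the pair.

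\subsection{Assignments and Seatings}

An \emph{assignment} $\alpha$ gives each individual either $\emptyset$ or a pair $(j,v)$, where $v$ is one of her categories. No pair is given to more individuals than it has positions. Individuals care only about their jobs. A \emph{mechanism} selects an assignment in every market. It is \emph{strategy-proof} if no individual ever gains by misreporting her preference.

A \emph{seating} $M$ is a one-to-one matching of some individuals with positions for which they are eligible. It \emph{honors} $\sum_{(i,p)\in M}w(i,p)$ protections. Let $n_j^v(A)$ be the largest number of protections honored by seating members of $A$ in the category-$v$ positions of job $j$. A seating \emph{realizes} $\alpha$ if, for each $(j,v)$, it places exactly the individuals $\alpha^{-1}(j,v)$ in these positions and honors $n_j^v(\alpha^{-1}(j,v))$ protections there.

\subsection{The \emph{Saurav Yadav} Axioms}

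Let $A=\alpha^{-1}(j,v)$. An individual $i\notin A$ who belongs to category $v$ has a \emph{claim} on $(j,v)$ if
\begin{enumerate}
\item $(j,v)$ has more than $|A|$ positions, or
\item $n_j^v(A+i)>n_j^v(A)$, or
\item $\sigma_j(i)>\sigma_j(i')$ and $n_j^v(A-i'+i)\ge n_j^v(A)$ for some $i'\in A$.
\end{enumerate}

\begin{definition}
An assignment $\alpha$ is \emph{lawful} if $\alpha(i)\succeq_i\emptyset$ for all $i$, no $i$ with $j\succ_i\alpha(i)$ has a claim on any $(j,v)$, and no holder of a reserved position at $j$ has a claim on $(j,o)$. A mechanism is lawful if all its outcomes are.
\end{definition}

These are exactly the five axioms of \cite{SY}. The first clause is individual rationality. The second, for the three kinds of claims, is non-wastefulness, maximal accommodation of HR protections, and no justified envy. The third is compliance with VR protections.

\subsection{Symmetry and Consistency}

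A \emph{pool} is a market with one job, acceptable to everyone, and no open positions. Categories and traits that appear on none of its positions are omitted from its description. A set $X$ of individuals and a set $P$ of reserved positions of one job define a pool $(X,P)$, with memberships, traits, and scores inherited from the market. Individuals who receive a position in a pool are \emph{admitted}, and the others are \emph{rejected}.

\begin{definition}
A mechanism is \emph{symmetric} if it admits corresponding individuals in any two pools that differ only by a one-to-one renaming of their elements (individuals, job, positions, categories, and traits) and an order-preserving change of scores.
\end{definition}

\begin{definition}
A mechanism is \emph{consistent} if the following holds for each of its outcomes $\alpha$, each seating $M$ that realizes $\alpha$, and each job $j$. Let $Q\subseteq P_j^r$, let $M(Q)$ be the set of occupants of $Q$, and let $U\subseteq\{i:j\succ_i\alpha(i)\}$. Then the mechanism admits exactly $M(Q)$ in the pool $(M(Q)\cup U,Q)$.
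\end{definition}

Consistency concerns one job at a time. It refers to every realizing seating because an assignment does not specify who, within a category, occupies the HR-protected positions.

\section{Overlapping Reservations as a Stable Assignment Problem}\label{s:stable}

\subsection{Multiplicity of Lawful Assignments}

The difficulty is the dependence on processing order emphasized in \cite{SU}.

\begin{example}\label{e:mult}
A pool has one SC position, one EWS position, and no traits. Individual $k$ belongs to both categories, $a$ only to SC, and $b$ only to EWS, with $\sigma(k)>\sigma(a)>\sigma(b)$. Counting $k$ under EWS admits $\{k,a\}$. Counting her under SC admits $\{k,b\}$. Both assignments are lawful, and no assignment is at least as good as both for everyone.
\end{example}

\subsection{Two-Step Maximum-Weight Choice Rules}

For an integer $K\ge0$, a seating of a pool is \emph{$K$-optimal} if it maximizes the value
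\[
V_K(M)=\sum_{(i,p)\in M}\bigl(K+w(i,p)+\sigma(i)\bigr).
\]
It is \emph{$\infty$-optimal} if it maximizes $V_0$ among the seatings of largest size. By Lemma \ref{l:opt}, all $K$-optimal seatings seat the same set $C^K(X,P)$, which depends on scores only through their order. We use this notation for open positions too, treating $o$ as a category that contains everyone.

\begin{quote}
\textbf{Two-Step Maximum-Weight (2SMW) Choice Rule $\widehat C_j^K$.} Given applicants $X$, choose $O=C^K(X,P_j^o)$ for the open positions. Then choose $C^K(X\setminus O,P_j^r)$ for the reserved positions, and take their categories from any $K$-optimal seating.
\end{quote}

\begin{example}
A pool has an SC position protected for women and an unprotected EWS position. The applicants are a woman who belongs to both categories and a man who belongs only to SC. With $K=0$, the woman takes the SC position and the other position is idle. With $K\ge1$, she takes the EWS position and both are admitted. Both outcomes are lawful.
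\end{example}

\subsection{Stability of an Assignment}

Given $\alpha$, let $D_j=\{i:j\succeq_i\alpha(i)\}$.

\begin{definition}
An assignment is \emph{$K$-stable} if it is individually rational and, at each job $j$, the open positions are held by $O_j=C^K(D_j,P_j^o)$ and the reserved positions by $C^K(D_j\setminus O_j,P_j^r)$.
\end{definition}

\begin{theorem}\label{t:stable}
For every lawful, symmetric, and consistent mechanism, there is exactly one $K\in\{0,1,\ldots,\infty\}$ such that its outcome is $K$-stable in every market.
\end{theorem}

We call this $K$ the \emph{parameter} of the mechanism.

\section{Proposed Mechanism: 2SMW-DA}\label{s:mech}

\subsection{The Mechanisms and Their Characterization}

\begin{quote}
\textbf{2SMW-DA Mechanism $\varphi^K$.} In each round, every individual who is not on hold applies to her best acceptable job that has not rejected her, if there is one. Each job $j$ holds the individuals that $\widehat C_j^K$ chooses from its held and new applicants, and rejects the rest. When a round has no rejections, the jobs are final. Categories at $j$ are assigned by applying the 2SMW choice rule to $D_j$.
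\end{quote}

Each choice requires two maximum-weight matchings, so the mechanism runs in polynomial time.

\begin{theorem}\label{t:dom}
For each $K$, the mechanism $\varphi^K$ is lawful, symmetric, and consistent, with parameter $K$. In every market, every individual weakly prefers its outcome to that of any lawful, symmetric, and consistent mechanism with parameter $K$.
\end{theorem}

Two mechanisms are \emph{equivalent} if they always give each individual the same job and give the open positions to the same individuals. They can differ only in which of an individual's several reserved categories is recorded for her.

\begin{theorem}\label{t:char}
Each $\varphi^K$ is strategy-proof. Conversely, every lawful, symmetric, consistent, and strategy-proof mechanism is equivalent to $\varphi^K$ for exactly one $K\in\{0,1,\ldots,\infty\}$.
\end{theorem}

These theorems also hold on the domain of markets in which each individual belongs to at most $b$ reserved categories, for every $b\ge2$. The reason is that no individual introduced in our proofs belongs to more than two. For $b=1$ we return to the setting of \cite{SY}.

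\begin{proposition}\label{p:disjoint}
On the domain of markets with disjoint reserved categories, every lawful mechanism is symmetric and consistent, and every $\varphi^K$ equals 2SMH-DA.
\end{proposition}

Call a mechanism \emph{strongly non-wasteful} if no individual who prefers a job to her assignment can ever be seated in its reserved positions together with all their current holders, even when those holders may change categories. With disjoint categories, this follows from non-wastefulness.

\begin{corollary}\label{c:unique}
Up to equivalence, $\varphi^\infty$ is the only lawful, symmetric, consistent, strategy-proof, and strongly non-wasteful mechanism.
\end{corollary}

The family is small in the markets that motivate it. A seating that does not have the largest size can be enlarged along an augmenting path, and a shortest such path visits each category at most once. If the only overlaps are between EWS and the caste categories, this path moves at most two seated individuals, so it loses at most two protections. In such markets, therefore, every $K\ge2$ gives the same admissions as $K=\infty$. If reserved positions carry no HR protections, all values of $K$ agree.

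Overlaps also raise the question of which memberships a candidate should declare.

\begin{proposition}\label{p:conceal}
Under $\varphi^K$, no individual gains by concealing some of her reserved categories or traits, even if she also misreports her preference.
\end{proposition}

Neither of the added axioms can be omitted.

\begin{proposition}\label{p:indep}
There are two lawful and strategy-proof mechanisms, neither equivalent to any $\varphi^K$, such that the first is consistent and the second is symmetric. The second also satisfies the consistency condition for $Q=P_j^r$.
\end{proposition}

\subsection{Related Literature}

Theorems \ref{t:stable}--\ref{t:char} are the counterparts, for overlapping categories, of the three theorems of S\"onmez and Yenmez \cite{SY}, which build on their single-job analysis \cite{SY22}. Overlapping VR protections are studied by S\"onmez and \"Unver \cite{SU}, who identify the role of processing order and propose three policies for EWS. Without HR protections, $C^K$ is the greedy rule of a transversal matroid, a construction used in both \cite{SY22} and \cite{SU}.

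Do\u{g}an, Imamura, and Yenmez \cite{DIY26} characterize deferred acceptance with overlapping soft reserves. They allow reserve-specific priorities, which we do not. Their characterization takes a grouping and an ordering of the reserves as given, and imposes maximum reserve utilization. Echenique, Mekonnen, and Yenmez \cite{EMY} start from given distributional preferences. Theorem \ref{t:stable} instead derives the objective across categories. Delacr\'etaz \cite{Del} treats reserves symmetrically at a single institution by dividing an applicant's allocation among categories.

Several of our tools are standard. Choice rules defined by maximum-weight matchings are known to be substitutable \cite{HM}, and Bando, Imamura, and Kawase \cite{BIK} represent the meritorious horizontal rule of \cite{SY22} in this way. Consistency adapts a classical principle \cite{Tho}. Lemma \ref{l:sub} adapts the maximal-domain construction of \cite{HM}, and the prices in Lemma \ref{l:pools} are those of the assignment game \cite{SS}. The passage from Theorem \ref{t:stable} to Theorems \ref{t:dom} and \ref{t:char} follows \cite{AB,SY,DIY22}. What is new is the proof that the axioms permit no other choice rules.

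\section{Conclusion}\label{s:concl}

Disjoint vertical categories are not needed for a determinate and strategy-proof implementation of \emph{Saurav Yadav}. If the symmetry and consistency of the present system are retained, overlaps leave one policy question: how many honored HR protections may be given up to fill an idle reserved position?

Two limits of the result should be noted. Symmetry and consistency are our requirements, and we do not claim that the Court has mandated them. Also, the converse statements concern mechanisms defined for any finite number of categories and traits. We do not classify mechanisms defined only for a fixed list of them.

\appendix

\section{Terminology and Auxiliary Results}

The \emph{graph} of a pool joins each individual to the positions for which she is eligible. A \emph{subpool} of $(X,P)$ is a pool $(Y,Q)$ with $Y\subseteq X$ and $Q\subseteq P$. It is \emph{closed} under a seating $M$ if no edge of $M$ has exactly one end in $Y\cup Q$.

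\begin{lemma}\label{l:opt}
Fix $K$ and a pool $(X,P)$.
\begin{enumerate}
\item[(a)] All $K$-optimal seatings seat the same individuals. Optimality depends on scores only through their order. For any integer $\kappa\ge|P|$, a seating is $\infty$-optimal if and only if it is $\kappa$-optimal.
\item[(b)] The restriction of a $K$-optimal seating to a closed subpool is $K$-optimal.
\item[(c)] When an individual is added, the set rejected by $C^K$ either stays the same or gains one member.
\item[(d)] A $K$-optimal seating realizes the assignment it defines. Every seating realizing that assignment is $K$-optimal, and no rejected individual has a claim.
\end{enumerate}
\end{lemma}

\begin{proof}
Switching along an augmenting path seats one more individual and loses at most $|P|$ protections. Hence $\kappa$-optimal seatings have the largest size when $\kappa\ge|P|$. This proves the last assertion of (a), so we may assume that $K$ is finite.

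The symmetric difference of two seatings consists of disjoint alternating paths and cycles, which can be switched independently. A switch changes $V_K$ by an integer plus one of $0$, $\pm\sigma(i)$, and $\sigma(i)-\sigma(i')$. The sign of the change depends only on the order of scores, and the change is nonzero whenever the seated set changes. Between two optimal seatings, every switch has value zero. This proves (a).

For (b), an improvement on the subpool would improve the whole seating.

For (c), compare optimal seatings for $X$ and $X+i$. A component of their symmetric difference that avoids $i$ can be switched in either seating. It therefore has value zero and does not change the seated set. The component containing $i$, if any, is a path starting at $i$. It seats $i$ and unseats at most one other individual.

For (d), reseating within categories changes $V_K$ only through the number of honored protections. This gives the first two assertions. A claim of kind (1) or (3) directly gives a better seating. Suppose $i$ has a claim of kind (2) on a full category with holders $A$. A seating attaining $n_j^v(A+i)$ omits some $i'\in A$. Replacing $i'$ by $i$ and reseating gains at least $1+\sigma(i)-\sigma(i')>0$.
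\end{proof}

We use two published results on choice rules.

\begin{fact}[{\cite[Theorem 2]{SY22}}]\label{f:mh}
Fix one category of one job and a set $X$ of its members. Exactly one subset $A\subseteq X$ within capacity leaves no member of $X\setminus A$ with a claim. It is the choice of the meritorious horizontal rule.
\end{fact}

By Lemma \ref{l:opt}(d), $C^K$ coincides with this rule on a single category.

\begin{fact}[{\cite[Theorems 4, 8, and 11]{HM}, \cite{AS}}]\label{f:da}
Suppose each job's choice rule is substitutable and satisfies the law of aggregate demand. Then deferred acceptance is strategy-proof, and it yields a stable matching that all individuals weakly prefer to every stable matching. The same individuals are matched in all stable matchings.
\end{fact}

Here \emph{substitutable} means that rejected individuals remain rejected when applicants are added. The \emph{law of aggregate demand} means that adding applicants never lowers the number chosen. Together they imply that deleting rejected applicants leaves the choice unchanged. It follows that a matching of individuals to jobs is stable exactly when it is individually rational and each job $j$ receives its choice from $D_j$.

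Suppose a job divides its positions into blocks and fills them successively, each by $C^K$ from the applicants not yet chosen. By Lemma \ref{l:opt}(c) and induction over the blocks, adding an applicant leaves the finally rejected set unchanged or adds one member to it. Thus Fact \ref{f:da} applies to all such rules, including $\widehat C_j^K$.

\section{Proof of Theorem \ref{t:stable}}

Fix a lawful, symmetric, and consistent mechanism, and let $C(X,P)$ be the set it admits in the pool $(X,P)$. We prove that $C=C^K$ for some $K$, first for pools whose graphs are paths and then for all pools.

\subsection{Basic Properties}

Lawfulness immediately gives the following property, which $C^K$ shares:
\begin{equation}\label{eq:one}
\text{a pool with one position admits the eligible individual with the largest } w+\sigma,
\end{equation}
provided that someone is eligible.

Call a seating of a pool \emph{admissible} if it realizes the mechanism's outcome there. Exchanging the occupants of two positions of one category, one of which may be empty, preserves admissibility if it does not lower the number of honored protections.

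Call a seating \emph{faithful} if it seats exactly $C(X,P)$ and
\[
C(Y,Q)=C(X,P)\cap Y\qquad\text{for every subpool $(Y,Q)$ closed under it.}
\]
By consistency, admissible seatings are faithful. The restriction of a faithful seating to a closed subpool is again faithful.

\begin{lemma}\label{l:sub}
Let $(Y,Q)$ be a subpool of $(X,P)$ that contains every position for which a member of $Y$ is eligible. Anyone rejected in $(Y,Q)$ is rejected in $(X,P)$.
\end{lemma}

\begin{proof}
Consistency gives $C(Y,Q)=C(Y,P)$. It therefore suffices to rule out distinct $i,k\in X$ with $k\in C(X,P)$ and $k\notin C(X-i,P)$, for every pool $(X,P)$.

Consider a market with a job $j$ that has the positions $P$, and a job $h$ that has one unprotected open position and ranks $k$ above $i$. Let $j\succ_k h\succ_k\emptyset$ and $h\succ_i j\succ_i\emptyset$. Everyone else accepts only $j$. By consistency, $j$ admits $C(D_j,P)$.

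If $i$ receives $h$, then $D_j=X-i$, so $k$ is unassigned and has a claim at $h$. Otherwise $D_j=X$, so $k$ receives $j$. Then $h$ is vacant and $i$ has a claim there. Both cases contradict lawfulness.
\end{proof}

\begin{lemma}\label{l:weights}
The set $C(X,P)$ depends on traits only through the weights.
\end{lemma}

\begin{proof}
Fix $p\in P$. Let $p'$ be a new position in the same category, protected for a new trait held exactly by the individuals with $w(i,p)=1$. We show that replacing $p$ by $p'$ does not change the admitted set. Doing this for every position produces a pool whose traits are determined, up to renaming, by the weights. Symmetry then completes the proof.

Add $p'$ and an individual $u$ of highest merit who belongs only to the category of $p$. If $p$ has a trait, give $u$ exactly the traits of $p$ and $p'$. Otherwise give her none. Then everyone eligible has the same weight at $p$ as at $p'$, and nobody has a larger weight there than $u$. Individual $u$ is admitted. Otherwise the closed subpool consisting of $u$, $p$, and any occupant of $p$ would contradict \eqref{eq:one}.

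Let $u$ occupy $q$ in an admissible seating, and exchange the occupants of $p$ and $q$. If $w(u,q)=1$, then $q$ has the same weights as $p$. If $w(u,q)=0$, then $u$ gains at least as much as the former occupant of $p$ loses. In both cases the new seating is admissible. A further exchange gives an admissible seating with $u$ at $p'$. By faithfulness of these two seatings,
\[
C(X,P-p+p')=C(X+u,P+p')-u=C(X,P).\qedhere
\]
\end{proof}

From now on, we specify a pool by its categories, memberships, weights, and merit order. Any choice of weights in $\{0,1\}$ is possible, since each position can have its own trait.

Suppose $p$ is the only position in its category and all its weights are $0$. To \emph{raise} $p$ is to change all these weights to $1$.

\begin{lemma}\label{l:raise}
If every faithful seating fills $p$, then raising $p$ does not change $C$. If some $K$-optimal seating fills $p$, then raising $p$ does not change $C^K$.
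\end{lemma}

\begin{proof}
Add to the category of $p$ a position $p'$ at which all members have weight $1$. Add an individual $u$ of highest merit who belongs only to this category, with $w(u,p)=0$ and $w(u,p')=1$. As in Lemma \ref{l:weights}, $u$ is admitted. After an exchange if necessary, an admissible seating has $u$ at $p'$. Its restriction to $(X,P)$ is faithful, so it fills $p$. Exchanging the two occupants therefore gives an admissible seating with $u$ at $p$. Deleting $u$ and her position from these two seatings shows that the original and raised pools admit the same set.

For the second assertion, raising adds $1$ to the value of each seating that fills $p$ and leaves the other values unchanged.
\end{proof}

\subsection{Pools Whose Graphs Are Paths}

A \emph{chain} is a pool whose graph is a path and whose categories each have one position. Suppose an individual $k$ of a chain has two neighbors $p,q$ with $w(k,p)=w(k,q)$. Write the chain in order as $(A,p,k,q,B)$, where the segments $A$ and $B$ may be empty. \emph{Contracting} $k$ means deleting her and merging $p$ with $q$, keeping all other weights.

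\begin{lemma}\label{l:contract}
Contraction has the following properties.
\begin{enumerate}
\item[(a)] If $C$ rejects $x\ne k$ in the chain, it rejects $x$ in the contracted chain.
\item[(b)] Suppose the chain starts with an individual $x$, ends with a position, and is fully admitted by $C$. Then $C$ admits $x$ in the contracted chain.
\item[(c)] If $C^K$ admits $k$, then contraction does not change which other individuals it admits.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a doubled pool by attaching a copy $\bar B$ of $B$ to $p$ and a copy $\bar A$ of $A$ to $q$. Rank each copied individual immediately below her original. This pool contains two copies of the chain, $(A,p,k,q,B)$ and $(\bar A,q,k,p,\bar B)$. It also contains two copies of the contracted chain, $(A,p,\bar B)$ and $(\bar A,q,B)$. Lemma \ref{l:sub} applies to all four. Fix a faithful seating of the doubled pool.

(a) By symmetry and Lemma \ref{l:sub}, both $x$ and its copy are rejected in the doubled pool. At least one of $p,q$ is not occupied by $k$. The copy of the contracted chain through that position is closed, so it rejects its copy of $x$.

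(b) Suppose $x$ is rejected in the contracted chain. Again, both $x$ and its copy are rejected in the doubled pool. Let $y$ be the member of $A$ adjacent to $p$. The original chain has a unique seating of everyone, and the subpools $A-y$ and $(k,q,B)$ are closed under it. Hence both subpools are fully admitted.

In the doubled pool, $y$ does not occupy $p$, since otherwise $A-y$ would be closed and would reject $x$. Likewise, her copy does not occupy $q$. If $k$ occupies $p$, then $(A,p,k,q,B)$ is closed and rejects $x$, a contradiction. The case in which $k$ occupies $q$ is symmetric. If $k$ is rejected, then $(k,q,B)$ is closed and rejects $k$, again a contradiction.

(c) The seatings that seat $k$ map onto the seatings of the contracted chain. This map lowers size by one and value by a constant.
\end{proof}

Consider a chain $(x_0,p_1,x_1,\ldots,x_{m-1},p_m)$, and read the weights of its edges starting at $x_0$. Call it a \emph{ladder of depth $d\ge0$} if the resulting word is
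\[
(01)^d\,0\qquad\text{or}\qquad 11\,(01)^d\,0 .
\]
The merit order is arbitrary. The \emph{full} seating gives each $p_l$ to $x_{l-1}$. The \emph{shifted} seating gives $p_l$ to $x_l$ for $1\le l<m$ and leaves $x_0$ out. For finite $K$,
\begin{equation}\label{eq:ladder}
V_K(\text{full})-V_K(\text{shifted})=K+\sigma(x_0)-d .
\end{equation}
Thus, for every $K$ including $\infty$, the full seating is the better of the two exactly when $d\le K$.

We can now define the parameter:
\[
K=\sup\{d: C\text{ admits everyone in some ladder of depth }d\}.
\]
By \eqref{eq:one}, $K\ge0$.

\begin{lemma}\label{l:ladder}
In every ladder of depth $d\le K$, the rule $C$ admits $x_0$.
\end{lemma}

\begin{proof}
An initial segment of a fully admitted ladder that ends with a position is closed, so it is also fully admitted. Hence there is a fully admitted ladder $G'$ of depth $d$. Suppose a ladder $G$ of depth $d$ rejects its first individual $x$. Take $G$ and $G'$ disjoint, and rank all of $G$ above all of $G'$.

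For $0\le e\le d$, let $G_e$ and $G'_e$ be their initial ladders of depth $e$. Let $J_e$ be the chain obtained by merging the last positions of $G_e$ and $G'_e$. By Lemma \ref{l:sub}, $x$ is rejected in $J_d$.

Suppose $x$ is rejected in $J_e$. Every faithful seating of $J_e$ fills the merged position, because otherwise $G'_e$ would be closed and not fully admitted. Both weights at this position are $0$, so by Lemma \ref{l:raise} we may raise it. If $e\ge1$, each of its two neighbors now has weight $1$ on both her edges. Contracting both neighbors gives $J_{e-1}$, where $x$ is rejected by Lemma \ref{l:contract}(a).

Thus $x$ is rejected in $J_0$, and remains so after the merged position is raised. All weights are then $1$. Contracting any interior individuals leaves one position, for which $x$ is rejected although she outranks her only rival. This contradicts \eqref{eq:one}.
\end{proof}

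Call a pool \emph{bad} if $C$ and $C^K$ differ on it.

\begin{lemma}\label{l:path}
Consider a bad pool with no proper connected bad subpool. Let $M$ be faithful, let $M^*$ be $K$-optimal, and let $x_0$ be seated by exactly one of them. Then $M\cup M^*$ is an alternating path that starts at $x_0$ and contains every individual and position.
\end{lemma}

\begin{proof}
The component of $M\cup M^*$ containing $x_0$ is an alternating path starting at $x_0$. Its vertices form a connected subpool that is closed under both seatings. By faithfulness and Lemma \ref{l:opt}(b), this subpool is bad. It is therefore the whole pool.
\end{proof}

\begin{lemma}\label{l:chains}
$C=C^K$ on chains.
\end{lemma}

\begin{proof}
Take a bad chain with the fewest vertices, and take $M$ and $M^*$ as in Lemma \ref{l:path}. Their edges alternate along the whole chain. Write it as $(x_0,p_1,\ldots,x_{m-1},p_m)$, possibly followed by $x_m$. After reversing the chain if necessary, there are two cases:
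\begin{enumerate}
\item[(I)] $C$ rejects only $x_0$, while $C^K$ admits exactly $x_0,\ldots,x_{m-1}$.
\item[(II)] There is no $x_m$, $C$ admits everyone, and $C^K$ rejects only $x_0$.
\end{enumerate}
By \eqref{eq:one}, $m\ge2$.

By Lemma \ref{l:path}, every faithful seating and every optimal seating fills every position that has two neighbors. Applying Lemma \ref{l:raise} repeatedly, we may assume that no such position has weights $00$.

No interior individual has two equal weights. Otherwise, contracting her would give a smaller bad chain. This follows from parts (a) and (c) of Lemma \ref{l:contract} in case (I), and from parts (b) and (c) in case (II).

One of $M,M^*$ leaves $x_0$ out and seats $x_1$ at $p_1$. Restricting it to these three vertices and using \eqref{eq:one} gives $w(x_0,p_1)\le w(x_1,p_1)$. So the weights at $p_1$ are $01$ or $11$. By the two preceding paragraphs, each later position has first weight $0$, and has second weight $1$ if it has a second neighbor.

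If $x_m$ is present, then $M$ honors $m\ge2$ protections and $M^*$ honors at most one. The two seatings have equal size and their seated sets differ in one individual, so this contradicts the optimality of $M^*$. Hence the chain is a ladder, of some depth $d$. In case (I), \eqref{eq:ladder} gives $d\le K$, contradicting Lemma \ref{l:ladder}. In case (II), it gives $d>K$, contradicting the definition of $K$.
\end{proof}

\subsection{Arbitrary Pools}

The idea is to attach to each position a chain that bids for it at its competitive price. Individuals can then be examined one at a time.

\begin{lemma}\label{l:pools}
$C=C^K$ on all pools.
\end{lemma}

\begin{proof}
Let $(X,P)$ be a bad pool with the fewest vertices, and take $M$, $M^*$, and $x_0$ as in Lemma \ref{l:path}. Put $\kappa=K$ if $K$ is finite and $\kappa=|P|$ otherwise. Let $v(i,p)=\kappa+w(i,p)+\sigma(i)$.

If $K=\infty$, then $M^*$ fills every position. Otherwise the path of Lemma \ref{l:path} would run from an individual to a position left vacant by $M^*$, giving $|M|>|M^*|$.

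\medskip\noindent\textbf{Step 1: The optimal seating is unique.}
Take an optimal solution of the dual of the matching linear program. It consists of numbers $u_i,\pi_p\ge0$ with $u_i+\pi_p\ge v(i,p)$ on every edge. Every optimal seating uses only edges where equality holds, and leaves uncovered only vertices with dual value zero.

A second optimal seating would give, by Lemma \ref{l:path}, a second $M$-alternating path from $x_0$ through all vertices. The two paths first separate at some vertex $z$, along edges outside $M$. Let $zz'$ be that edge of the second path. Follow the first path to $z$, take $zz'$, and continue along the first path from $z'$ to its end. Since the graph is bipartite, the result is a shorter $M$-alternating path, and its vertex set is closed under $M$.

The edges of this path outside $M$ form a seating $N$. They satisfy the dual constraints with equality. The vertices of the path uncovered by $N$ are also uncovered by $M^*$, so they have dual value zero. By complementary slackness, $N$ is optimal in this subpool. It seats $x_0$ exactly when $M^*$ does, so the subpool is bad. This contradicts minimality.

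\medskip\noindent\textbf{Step 2: Strict prices.}
The bipartite matching polytope is integral, so $M^*$ is the unique solution of the linear program. Every solvable linear program has a strictly complementary pair of optimal solutions \cite{GT}. We may therefore choose prices with $\pi_p>0$ if $M^*$ fills $p$, and $\pi_p=0$ otherwise, such that
\begin{align}
v(k,a)-\pi_a&>0,\quad v(k,a)-\pi_a>v(k,b)-\pi_b &&\text{if }(k,a)\in M^*,\ b\ne a,\label{eq:in}\\
v(k,b)&<\pi_b &&\text{if $M^*$ does not seat $k$.}\label{eq:out}
\end{align}
Here $b$ ranges over the positions for which $k$ is eligible. Positive prices are below $\kappa+2$. Perturb them so that their fractional parts are nonzero, distinct, and different from all scores.

\medskip\noindent\textbf{Step 3: Chains that bid these prices.}
For each $p$ with $\pi_p>0$, write
\[
\pi_p=\kappa+1-n+s,\qquad n\in\{0,\ldots,\kappa+1\},\quad s\in(0,1).
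\]
The \emph{tail} $T_p$ is a new chain $(y_0,q_1,y_1,\ldots,q_n,y_n)$ with $w(y_{t-1},q_t)=1$ and $w(y_t,q_t)=0$. Its \emph{tip} $y_n$ has score $s$, and its other scores are arbitrary unused ones. Its \emph{root} $y_0$ also belongs to the category of $p$. She has weight $1$ at $p$ and weight $0$ at the other positions of that category.

If the root occupies no position of $P$, the best seating of the tail gives each $q_t$ to $y_{t-1}$ and rejects the tip. If she occupies a position of $P$, the best seating of the rest of the tail seats everyone. Indeed, leaving someone out costs more than $\kappa$ and gains at most $n-1\le\kappa$ protections. The second configuration, with the root at $p$, exceeds the first in value by $\kappa+1-n+s=\pi_p$. Thus, in maximizing $V_\kappa$, the tail acts as one bidder who offers $\pi_p$ for $p$ and $\pi_p-1$ for any other position of that category. Its tip is admitted exactly when a bid is accepted.

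By Lemma \ref{l:chains}, we can compute $C$ on chains by comparing these bids. This is also valid when $K=\infty$. In that case every position of $P$ has a tail, and the $\kappa$-optimal seating of each chain used in this proof fills all of that chain's positions. It is therefore $\infty$-optimal as well.

Under a faithful seating of a pool containing a tail, either the tail or the tail without its root is closed. Consequently,
\begin{equation}\label{eq:tail}
\text{the tip is admitted if and only if the root occupies a position of $P$.}
\end{equation}

\medskip\noindent\textbf{Step 4: One individual against the tails.}
For $k\in X$, let $Z_k$ be the pool consisting of $k$, the positions $P$, and all tails. We claim:
\begin{enumerate}
\item[(i)] if $M^*$ does not seat $k$, then $C$ rejects $k$ in $Z_k$;
\item[(ii)] if $(k,a)\in M^*$, then $C$ rejects the tip of $T_a$ in $Z_k$.
\end{enumerate}

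Take an admissible seating of $Z_k$. If the root of some $T_p$ occupies a position of $P$ other than $p$, exchange the occupants of that position and $p$. This gains one protection and loses at most one, and it moves no other root away from her own position. We may thus assume that each root seated in $P$ occupies her own position. Then a position of $P$ together with its tail, if it has one, is closed unless $k$ occupies it. In that case it is closed once $k$ is included.

For (i), suppose $k$ occupies $b$. By \eqref{eq:out}, $b$ has a tail that outbids $k$. The closed chain $(k,b,T_b)$ therefore rejects $k$, a contradiction.

For (ii), suppose the tip of $T_a$ is admitted, so that its root occupies $a$. If $k$ is rejected, the closed chain $(k,a,T_a)$ contradicts $v(k,a)>\pi_a$. So $k$ occupies some $b\ne a$. Let $T_b$ be empty if $\pi_b=0$. The subpool $S=(T_a,a,k,b,T_b)$ is closed.

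If $a$ and $b$ have different categories, then $S$ is a chain. By \eqref{eq:in}, $v(k,a)+\pi_b$ exceeds both $v(k,b)+\pi_a$ and $\pi_a+\pi_b$. So $S$ rejects the tip of $T_a$, a contradiction.

If they have the same category, \eqref{eq:in} gives $\pi_a-\pi_b<w(k,a)-w(k,b)$. There are three cases.

\emph{Case 1: $w(k,a)=0$ and $w(k,b)=1$.} Then $\pi_b>\pi_a+1$, so $M^*$ fills $b$. Its occupant is eligible for $a$ and has a larger surplus there, contrary to \eqref{eq:in}.

\emph{Case 2: $w(k,a)=1$ and $w(k,b)=0$.} Exchanging $k$ with the root of $T_a$ preserves admissibility. Afterwards $(T_a,b,T_b)$ is a closed chain in which the tip of $T_a$ is admitted. But $T_a$ bids only $\pi_a-1<\pi_b$ for $b$, a contradiction.

\emph{Case 3: $w(k,a)=w(k,b)$.} Then $\pi_b>\pi_a>0$, and $S$ rejects the tip of $T_b$ by \eqref{eq:tail}. Enlarge $S$ by a copy $\bar T_b$ of $T_b$ attached to $a$ and a copy $\bar T_a$ of $T_a$ attached to $b$. That is, interchange $a$ and $b$ in the weights of the copied roots. Rank each copy immediately below its original. Since $k$ has equal weights, $(\bar T_a,b,k,a,\bar T_b)$ is a copy of $S$. By symmetry and Lemma \ref{l:sub}, the enlarged pool rejects the tips of both $T_b$ and $\bar T_b$. By \eqref{eq:tail}, their roots occupy neither $a$ nor $b$.

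As before, choose an admissible seating in which the root of $T_a$ does not occupy $b$ and the root of $\bar T_a$ does not occupy $a$. One of $a,b$ is not occupied by $k$. Hence one of the chains $(T_a,a,\bar T_b)$ and $(\bar T_a,b,T_b)$ is closed. In that chain, the tail with the higher bid $\pi_b$ has its tip rejected, a contradiction. This proves (ii).

\medskip\noindent\textbf{Step 5: All individuals against the tails.}
Let $Z$ consist of $(X,P)$ and all tails, and take a faithful seating of $Z$. By Step 4 and Lemma \ref{l:sub}, $Z$ rejects every tip and every member of $X\setminus C^K(X,P)$. By \eqref{eq:tail}, no root occupies a position of $P$. So $(X,P)$ is closed, and
\[
C(X,P)\subseteq C^K(X,P).
\]
Every $p$ with $\pi_p>0$ is occupied. Otherwise $(p,T_p)$ would be a closed chain that refuses a positive bid. These occupants belong to $X$, so $|C(X,P)|\ge|M^*|$. Hence $C(X,P)=C^K(X,P)$, contradicting the choice of $(X,P)$.
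\end{proof}

\subsection{Completing the Proof}

Let $\alpha$ be the mechanism's outcome in any market, and let $O_j$ be the holders of open positions at $j$. Each member of $D_j\setminus O_j$ either holds a reserved position at $j$ or prefers $j$ to her assignment. By lawfulness, she has no claim on $(j,o)$. Fact \ref{f:mh} gives $O_j=C^K(D_j,P_j^o)$.

Apply consistency with $Q=P_j^r$ and with $U$ the set of all who prefer $j$ to their assignments. It shows that the reserved positions are held by $C(D_j\setminus O_j,P_j^r)$. By Lemma \ref{l:pools}, $\alpha$ is $K$-stable.

Finally, consider a ladder with word $(01)^d0$. If $d>K$, then $C^K$ rejects someone by \eqref{eq:ladder}. If $d\le K$, it admits everyone, because no seating honors more than $d$ protections. Thus different parameters give different rules, and $K$ is unique. \qed

\section{Proofs of the Remaining Results}

\begin{proof}[Proof of Theorem \ref{t:dom}]
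By Fact \ref{f:da}, the outcome of $\varphi^K$ is individually rational and gives each job $\widehat C_j^K(D_j)$. It is therefore $K$-stable. Apply Lemma \ref{l:opt}(d) to the two steps of the choice from $D_j$. No member of $D_j\setminus O_j$ has a claim on the open category, and no rejected member has a claim on a reserved category. So the outcome is lawful.

In a pool, $\varphi^K$ admits the set chosen by $C^K$. Symmetry follows from Lemma \ref{l:opt}(a). By Lemma \ref{l:opt}(d), the reserved part of any realizing seating at $j$ is $K$-optimal in $(D_j\setminus O_j,P_j^r)$. Consistency then follows from Lemma \ref{l:opt}(b).

Any mechanism with parameter $K$ induces a matching that is stable for the rules $\widehat C_j^K$. The welfare comparison follows from Fact \ref{f:da}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Strategy-proofness follows from Fact \ref{f:da}. Let $\psi$ satisfy the four properties, and let $K$ be its parameter. Suppose $\psi$ and $\varphi^K$ match some individual $i$ differently in some market. By Theorem \ref{t:dom}, $\varphi^K$ gives her a job $j$ that she strictly prefers.

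If she reports only $j$ as acceptable, the matching that $\varphi^K$ selected remains stable. By Fact \ref{f:da}, she then receives $j$ in every stable matching, and hence under $\psi$. This contradicts strategy-proofness. So the two mechanisms assign the same jobs. They therefore have the same sets $D_j$ and, by $K$-stability, the same sets $O_j$. Uniqueness of $K$ follows from Theorem \ref{t:stable}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disjoint}]
With disjoint categories, the maximization defining $C^K$ separates across categories. By Fact \ref{f:mh}, $\widehat C_j^K$ applies the meritorious horizontal rule to the open category and then to each reserved category. This is the 2SMH rule, so $\varphi^K$ is 2SMH-DA.

Applying Fact \ref{f:mh} in the same order shows that every lawful assignment is $K$-stable. Each individual has at most one reserved category, so the reserved parts of its realizing seatings are $K$-optimal. Symmetry and consistency follow from parts (a) and (b) of Lemma \ref{l:opt}.
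\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unique}]
The mechanism $\varphi^\infty$ seats as many members of $D_j\setminus O_j$ as possible in $P_j^r$, so it is strongly non-wasteful. For finite $K$, any mechanism equivalent to $\varphi^K$ rejects someone in a ladder of depth $K+1$, although everyone can be seated. Now apply Theorems \ref{t:dom} and \ref{t:char}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conceal}]
Suppose $i$ obtains job $j$ with some concealment and some reported preference. By strategy-proofness, she also obtains $j$ with the same concealment when she lists only $j$.

Now let her list only $j$ and conceal nothing. Suppose she is then unassigned. The optimal seatings at both steps of the choice from $D_j$ omit her. Concealment only deletes her edges or lowers their weights, so these seatings remain optimal and the matching remains stable. By Fact \ref{f:da}, she would be unassigned with concealment too, a contradiction. So she can obtain $j$ without concealment. By strategy-proofness, truthful reporting is at least as good.
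\end{proof}

\begin{proof}[Proof of Proposition \ref{p:indep}]
For the first mechanism, fix a linear order on category names. Each job fills its open category and then its reserved categories in this order, applying the meritorious horizontal rule to the remaining eligible applicants.

For the second, a job whose reserved positions form exactly two categories of unequal capacity proceeds in the same way, with the smaller category first. Every other job uses $\widehat C_j^\infty$.

Run deferred acceptance with these rules, and assign categories by the choice from $D_j$. Both mechanisms are strategy-proof by Fact \ref{f:da}, and lawful by the argument used for Theorem \ref{t:dom}. Applying parts (d) and (b) of Lemma \ref{l:opt} to successive blocks shows that the first is consistent, and that the second satisfies the consistency condition for $Q=P_j^r$. The second makes no use of names, so it is symmetric.

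In Example \ref{e:mult}, name the categories so that the category of $a$ comes first. The first mechanism rejects $a$, whereas every $C^K$ admits her. For the second mechanism, add another position to the category of $b$, and a lowest-merit applicant who belongs only to that category. The second mechanism rejects $a$, and again every $C^K$ admits her.
\end{proof}

\end{document}
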